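\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\model{\vDash}
\newcommand\fii{\varphi}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\bez{\smallsetminus}
\newcommand\sset{\subseteq}
\newcommand\ob[1]{\overline{#1}}
\newcommand\ax[1]{\mathrm{#1}}
\newcommand\vs{\mathit{VS}}
\newcommand\N{\mathbb N}
\newcommand\sH{\mathbf H}
\newcommand\sA{\mathbf A}
\newcommand\sB{\mathbf B}
\newcommand\stcl{\mathbf{tc}}
\newcommand\at{\mathrm{at}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\Lh{lh}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\tcl{tc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Hereditarily bounded sets with rank,\\ and finitely axiomatized theories of pairing}
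\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that the theory of the structure $\p{H_k,{\in}}$ of sets hereditarily of size at most $k\ge2$ is
decidable, but not finitely axiomatizable. We show that after adding the rank function and the order on ranks, the
theory remains decidable and becomes finitely axiomatizable. This solves Visser's problem whether there is a finitely
axiomatized consistent decidable theory with a pairing function. We then remove the extra symbols: there is a computable
bijection $p\colon\N^2\to\N$ such that $\Th(\N,p)$ is finitely axiomatizable, and every sentence true in
$\p{H_k,{\in}}$ has a finitely axiomatized completion in the language of set theory.
\end{abstract}

\section{Introduction}

For $k\in\omega$, let $\vs_k$ be the theory whose axioms are the instances $n=0$ and $n=k$ of the schema
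\[\tag{$\ax V_n$}\forall x_0,\dots,x_{n-1}\:\exists y\:\forall t\:\Bigl(t\in y\leftrightarrow\bigvee_{i<n}t=x_i\Bigr).\]
The union of these theories is the essentially undecidable set theory of Vaught~\cite{vaught}. Each single $\vs_k$ has
decidable consistent extensions, as it can be interpreted using only a \emph{pairing function}, that is, a definable
injection $M^2\to M$ on the whole domain $M$ of an infinite structure.

Decidable structures with a pairing function go back to Malcev's work on locally free algebras~\cite{malcev}; see
\cite{cjks} for a recent treatment. Further examples are due to Tenney~\cite{tenney} and to C\'egielski and
Richard~\cite{cr}. A set-theoretic example was found by Je\v r\'abek~\cite{jer}. Let $H_k$ be the least family of sets
that contains all its subsets of size at most~$k$, and let $\sH_k=\p{H_k,{\in}}$. He showed that $\Th(\sH_k)$ is
decidable, being axiomatized by a theory $S_k$ that consists of $\vs_k$, extensionality, the bound on the size of sets,
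and an infinite schema excluding $\in$-cycles.

Neither $S_k$ (for $k>0$) nor the theory of locally free algebras is finitely axiomatizable, since finitely many of
their axioms leave room for long cycles. Je\v r\'abek \cite[\S2]{jer} records the following problem, which he learned from
Visser: \emph{is there a finitely axiomatized consistent decidable theory with a pairing function?} We know of no earlier
solution. The general finite axiomatization theorems do not provide one. Kleene's construction~\cite{kleene} gives no
control over decidability, while those of Hanf~\cite{hanf} and Peretyat'kin~\cite{per} introduce new elements on which
the pairing function is undefined.

In this paper we answer the question affirmatively by strengthening the decidability theorem for~$\sH_k$. Identify
natural numbers with the Zermelo numerals $0=\varnothing$, $n+1=\{n\}$, so that $\omega\sset H_k$. Let $\rho(x)$ be the
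rank of~$x$, let $<$ be the usual order on~$\omega$, and put
\[\sH_k^\rho=\p{H_k,{\in},\rho,{<}}.\]
This is a proper expansion of~$\sH_k$, whose theory is stable~\cite{jer}. Our main result
(Theorem~\ref{thm:main}) is that $\Th(\sH_k^\rho)$ is \emph{finitely axiomatizable}, hence decidable. In
Section~\ref{sec:compl} we also obtain quantifier elimination down to bounded formulas, and we show that decidability
survives the addition of any decidable structure on the ranks or on a set of urelements. Section~\ref{sec:cxt} gives a
decision procedure whose running time is a tower of exponentials of linear height, which is optimal.

One would prefer a solution that uses no auxiliary symbols. In Section~\ref{sec:elim} we give three.
\begin{itemize}
\item There is a computable bijection $p\colon\N^2\to\N$ such that $\Th(\N,p)$ is finitely axiomatizable
(Theorem~\ref{thm:bij}). More generally, finitely axiomatized theories of a bijective pairing function realize the
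Lindenbaum algebras of all r.e.\ theories.
\item There is a transitive model $M$ of $\vs_k$ with $H_k\sset M\sset H_{k+1}$ such that $\Th(M,{\in})$ is finitely
axiomatizable (Theorem~\ref{thm:trans}).
\item Every finitely axiomatized subtheory of $S_k$ is undecidable, but it has a finitely axiomatized complete extension
in the same language (Theorem~\ref{thm:fragments}).
\end{itemize}

The plan of playing an Ehrenfeucht--Fra\"iss\'e game on levels of transitive closures is taken from~\cite{jer}. Related
decidability results are known for term algebras with a numerical measure: Zhang, Sipma, and Manna~\cite{zsm} treat
first-order formulas with the length function, and Suter, Dotta, and Kuncak~\cite{sdk} treat quantifier-free formulas with
measures that include height. These works do not address finite axiomatizability.

We fix $k\ge2$ throughout. For $k\le1$ there is no pairing function, and $\sH_1^\rho$ is just $\p{\omega,<}$ up to
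definitions.

\section{Completeness and decidability}\label{sec:compl}

We will write down finitely many axioms true in $\sH_k^\rho$ and prove that they are complete. The argument works equally
well in the presence of urelements, so we allow them from the start.

Recall from~\cite{jer} that $S_k$ consists of $(\ax V_0)$, $(\ax V_k)$, the extensionality axiom $(\ax E)$, the axiom
$(\ax B_k)$ stating that every set has at most $k$ members, and for each $n\ge1$, the axiom $(\ax C_n)$ stating that
there are no $x_0\in x_1\in\dots\in x_n=x_0$.

\begin{Def}
The theory $R_k^-$ in the language $\p{{\in},\rho,{<}}$ has the axioms $(\ax V_0)$, $(\ax V_k)$, $(\ax B_k)$, and the
following.
\begin{itemize}
\item[$(\ax E^-)$] If $x$ and $y$ have the same members, and have at least one, then $x=y$.
\item[$(\ax R_1)$] $\rho(\rho(x))=\rho(x)$, and $<$ is a strict linear order with field $\Gamma=\{x:\rho(x)=x\}$ and
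with a least element, denoted~$0$.
\item[$(\ax R_2)$] For each $\gamma\in\Gamma$, the singleton $\{\gamma\}$ is the immediate successor of $\gamma$ in
$\p{\Gamma,<}$. We denote it by $\gamma+1$.
\item[$(\ax R_3)$] $\rho(x)=0$ if $x$ has no members, and $\rho(x)=\max\{\rho(t):t\in x\}+1$ otherwise.
\end{itemize}
An \emph{atom} is an element other than $0$ that has no members. We put $R_k=R_k^-+(\ax E)$.
\end{Def}

Plainly $\sH_k^\rho\model R_k$. In a model of $R_k^-$, axiom $(\ax R_3)$ shows that $0$ has no members, that all other
elements of $\Gamma$ are successors, and that $t\in x$ implies $\rho(t)<\rho(x)$. Thus $\p{\Gamma,<}$ is a discrete order
with a least element and no greatest element, and we identify its initial segment with~$\omega$. It also follows that
models of $R_k$ have no atoms, and that $R_k$ includes~$S_k$.

\begin{Def}
Let $\sA\model R_k^-$ have domain~$A$. We write $u^\sA=\{t:t\in^\sA u\}$, and for $1\le r\le k$, we write
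$\{t_1,\dots,t_r\}^\sA$ for the element whose members are $t_1,\dots,t_r$. For a tuple $\ob a$ of length $\Lh(\ob a)$,
let $\tcl_0(\ob a)$ be the set of its entries, and
\[\tcl_{n+1}(\ob a)=\tcl_n(\ob a)\cup\bigcup_{u\in\tcl_n(\ob a)}u^\sA.\]
Note that $\lh{\tcl_n(a)}<k^{n+1}$ for a single element~$a$. Let $\|\ob a\|$ be the largest rank of an entry
of~$\ob a$, or $0$ if $\ob a$ is empty. The \emph{standard part} of $\sA$ is the substructure on
$\{u:\rho(u)\in\omega\}$. The image of a set $X$ under a map $f$ is denoted $f[X]$.

A formula is \emph{unnested} if its atomic subformulas are of the form $\rho(x)=y$ or do not contain~$\rho$. We write
$\sA,\ob a\equiv_q\sB,\ob b$ if the two tuples satisfy the same unnested formulas of quantifier depth at most~$q$.
\end{Def}

\begin{Lem}\label{lem:basic}
Let $\sA,\sB\model R_k^-$.
\begin{enumerate}
\item[(i)] Every bijection between the atoms of $\sA$ and those of $\sB$ extends to an isomorphism of their standard
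parts.
\item[(ii)] If $1\le m\in\omega$ and $m\le\gamma\in\Gamma^\sA$, then $\sA$ has at least $2^{m-1}$ elements of
rank~$\gamma$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): The elements of rank $0$ are $0$ and the atoms. The elements of rank between $1$ and $j+1$ correspond bijectively,
via $u\mapsto u^\sA$, to the nonempty sets of at most $k$ elements of rank $\le j$. Hence we can extend the bijection by
recursion on~$j$.

(ii): For any $\beta\in\Gamma^\sA$, the map $x\mapsto\{x,\beta\}^\sA$ injects the elements of rank $\le\beta$ into the
elements of rank $\beta+1$. By induction, there are at least $2^j$ elements of rank $\le j$ for each $j\in\omega$. Now
take for $\beta$ the predecessor of~$\gamma$.
\end{proof}

Next we describe the positions that Duplicator will maintain. Besides an initial part of the transitive closure, they
record the order of the ranks and the small distances between them. Elements of small rank are too scarce to be chosen
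freely, so they are copied exactly.

\begin{Def}
Let $\sA,\sB\model R_k^-$ have the same standard part, and let $n\ge2$. An \emph{$n$-isometry} is a strictly increasing
partial map $\pi$ from $\Gamma^\sA$ to $\Gamma^\sB$ such that $\pi(0)=0$, and
\[\beta=\alpha+i\iff\pi(\beta)=\pi(\alpha)+i\]
for all $\alpha,\beta\in\dom\pi$ and $i<n$. An \emph{$n$-map from $\ob a$ to $\ob b$ over} such a $\pi$ is an injection
$f\colon\tcl_n(\ob a)\to B$ with $f(\ob a)=\ob b$ such that for all $u\in\dom f$:
\begin{itemize}
\item[(M1)] $\rho(u)\in\dom\pi$ and $\rho(f(u))=\pi(\rho(u))$;
\item[(M2)] $u\in\Gamma^\sA$ if and only if $f(u)\in\Gamma^\sB$;
\item[(M3)] if $\rho(u)<n$, then $f(u)=u$;
\item[(M4)] if $u\in\tcl_{n-1}(\ob a)$, then $f(u)^\sB=f[u^\sA]$.
\end{itemize}
We write $\sA,\ob a\sim_n\sB,\ob b$ if there is an $n$-map from $\ob a$ to $\ob b$ over some $n$-isometry.
\end{Def}

By (M1) and (M2), $f$ agrees with $\pi$ on $\Gamma^\sA\cap\dom f$. By (M4), $f[\tcl_j(\ob a)]=\tcl_j(\ob b)$ for
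$j\le n$. Since $\pi$ and $\pi^{-1}$ fix all ranks below $n$ in their domains, $f^{-1}$ is an $n$-map over~$\pi^{-1}$.
Thus $\sim_n$ is symmetric. For $2\le j\le n$, the restriction of $f$ to $\tcl_j(\ob a)$ is a $j$-map.

Until Theorem~\ref{thm:ef} inclusive, $\sA$ and $\sB$ are models of $R_k^-$ with the same standard part. A move in the
game is answered in two stages, of which the first deals with ranks only.

\begin{Lem}\label{lem:iso}
Let $m,s\ge2$, let $\pi$ be a finite $sm$-isometry, and let $X\sset\Gamma^\sA$ have fewer than $s$ elements. Then $\pi$
extends to an $m$-isometry with domain $\dom\pi\cup X$ whose values are at most $\max(\ran\pi)+sm$.
\end{Lem}
\begin{proof}
It is enough to preserve the distances between neighbouring points, truncated at~$m$. Let $\alpha<\beta$ be neighbours in
$\dom\pi$. If their distance is less than $sm$, it equals the distance of their images, and we copy the points of $X$
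between them exactly. Otherwise both distances are at least $sm$ (possibly infinite). The set $X$ cuts the interval from
$\alpha$ to $\beta$ into at most $s$ pieces; choose one of length at least~$m$. Lay off the pieces below it upwards from
$\pi(\alpha)$, and the pieces above it downwards from $\pi(\beta)$, truncating each length at~$m$. This leaves length at
least $sm-(s-1)m=m$ for the chosen piece. Finally, lay off the points of $X$ above $\max(\dom\pi)$ upwards from
$\max(\ran\pi)$, again truncating distances at~$m$.
\end{proof}

The second stage is the core of the proof. It plays the role of \cite[Lemma~2.9]{jer}.

\begin{Lem}\label{lem:ext}
Let $n\ge\max\{2,\Lh(\ob a)\}$, $s=k^{n+1}$, and $m=4ks$. Let $f$ be an $m$-map from $\ob a$ to $\ob b$ over an
$m$-isometry~$\pi$, and let $c\in A$ satisfy $\rho[\tcl_n(c)]\sset\dom\pi$. Then for some $d\in B$, there is an $n$-map
from $\ob a,c$ to $\ob b,d$ over~$\pi$.
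\end{Lem}
\begin{proof}
Put $Z=\tcl_n(c)$. As $\lh Z<s$, there is $j$ with $n\le j<n+s$ such that $Z$ is disjoint from
$\tcl_{j+1}(\ob a)\bez\tcl_j(\ob a)$. Put $Y=\tcl_j(\ob a)$ and $N=j+s$. The choice of $j$ ensures that
\begin{equation}\label{eq:closed}
u\in Y\cap\tcl_{n-1}(\ob a,c)\implies u^\sA\sset Y.
\end{equation}
Since $n<s$, we have $N+1\le3s\le m$. Using $k\le2^{k-1}$, we get
\begin{equation}\label{eq:count}
\lh{\tcl_N(\ob b)}+s\le(n+1)k^{3s}\le k^{4s}\le2^{m-1}.
\end{equation}

Call $u\in A$ \emph{rigid} if $\rho(u)<m$ or $u\in\Gamma^\sA$. A non-rigid element of $Z\bez Y$ is \emph{composite} if it
belongs to $\tcl_{n-1}(c)$, and \emph{free} otherwise. Enumerate $Z\bez Y$ without repetitions as $w_1,\dots,w_r$, where
$r<s$, in order of nondecreasing rank, so that the free elements come last within each rank. We define
$g\colon Y\cup Z\to B$ by letting it agree with $f$ on~$Y$, and choosing $g(w_1),\dots,g(w_r)$ in turn.
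\begin{itemize}
\item If $w_i$ is rigid, put $g(w_i)=w_i$ when $\rho(w_i)<m$, and $g(w_i)=\pi(w_i)$ otherwise.
\item If $w_i$ is composite, put $g(w_i)=\{g(t):t\in^\sA w_i\}^\sB$. This makes sense, as $w_i^\sA$ is a nonempty subset
of $Z$ consisting of elements of smaller rank.
\item If $w_i$ is free, let $g(w_i)$ be any element of rank $\pi(\rho(w_i))$ outside
\[\tcl_N(\ob b)\cup\{g(w_1),\dots,g(w_{i-1})\}\cup\Gamma^\sB.\]
The required rank is at least~$m$, and $\Gamma^\sB$ has only one element of this rank. Hence such an element exists by
\eqref{eq:count} and Lemma~\ref{lem:basic}(ii).
\end{itemize}

We verify by induction that $g$ satisfies (M1), (M2), and (M3), the last with $m$ in place of~$n$. Only (M1) and (M2) for
composite $w_i$ need an argument. Let $t$ be a member of $w_i$ of the largest rank. Then $g(t)$ has the largest rank
among the members of $g(w_i)$, so
\[\rho(g(w_i))=\pi(\rho(t))+1=\pi(\rho(t)+1)=\pi(\rho(w_i)).\]
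If $g(w_i)$ were in $\Gamma^\sB$, it would be $\{\beta\}^\sB$ for some $\beta\in\Gamma^\sB$. By the induction hypothesis,
every member of $w_i$ would equal $\pi^{-1}(\beta)$, whence $w_i\in\Gamma^\sA$. This is impossible, as $w_i$ is not rigid.

These three properties of $f$ and $g$ have the following consequence.
\begin{itemize}
\item[$(*)$] If $g(u)=g(v)$ or $g(u)=f(v)$, then $\rho(u)=\rho(v)$. If moreover $u$ or $v$ is rigid, then $u=v$.
\end{itemize}
Indeed, the ranks agree by (M1). If the common rank is below~$m$, we use (M3). If one of $u,v$ is in $\Gamma^\sA$, then so
is the other by (M2), and both equal their common rank.

\smallskip\noindent\textbf{Claim 1.} \emph{If $y\in\tcl_{N-i}(\ob a)$ and $g(w_i)=f(y)$, then $w_i=y$.}

We use induction on~$i$. Since $f(y)\in\tcl_N(\ob b)$, the element $w_i$ is not free. If it is rigid, we apply~$(*)$. If it
is composite, then $g[w_i^\sA]=f(y)^\sB=f[y^\sA]$ by (M4) for~$f$. Suppose that $t\in w_i^\sA$, $t'\in y^\sA$, and
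$g(t)=f(t')$. If $t\in Y$, then $t=t'$ because $f$ is injective. Otherwise $t=w_h$ for some $h<i$, and
$t'\in\tcl_{N-i+1}(\ob a)\sset\tcl_{N-h}(\ob a)$, so $t=t'$ by the induction hypothesis. Thus $w_i^\sA=y^\sA$, and
$w_i=y$ by~$(\ax E^-)$.

\smallskip\noindent\textbf{Claim 2.} \emph{For each $i\le r$, $g$ is injective on $Y\cup\{w_1,\dots,w_i\}$.}

This holds for $i=0$. Let $i>0$. As $N-i\ge j$, Claim~1 gives $g(w_i)\notin g[Y]$. Assume that $g(w_i)=g(w_h)$ with $h<i$.
By~$(*)$, $w_h$ and $w_i$ have the same rank, and neither is rigid. The element $w_i$ is not free by the choice of
$g(w_i)$, hence $w_h$ is not free by the choice of the enumeration. Thus both are composite, and
$g[w_i^\sA]=g[w_h^\sA]$. The induction hypothesis yields $w_i^\sA=w_h^\sA$, contradicting~$(\ax E^-)$.

\smallskip
It remains to check that $g(u)^\sB=g[u^\sA]$ for $u\in\tcl_{n-1}(\ob a,c)$. For $u\in Y$, this follows from
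\eqref{eq:closed} and (M4) for~$f$. Otherwise $u\in\tcl_{n-1}(c)$, so $u$ is composite or rigid. For composite~$u$, the
equation holds by definition. If $\rho(u)<m$, then $g$ fixes $u$ and its members, and $u^\sA=u^\sB$. In the remaining
case $u=\beta+1$ with $\beta\in\Gamma^\sA\cap Z$, and $g(u)=\pi(\beta)+1=\{g(\beta)\}^\sB$.

Therefore $d=g(c)$ and the restriction of $g$ to $\tcl_n(\ob a,c)$ are as required.
\end{proof}

Put $F(n)=4k^{2n+3}$, and let $F^{(q)}$ denote the $q$th iterate of~$F$.

\begin{Cor}\label{cor:step}
If $n\ge\max\{2,\Lh(\ob a)\}$ and $\sA,\ob a\sim_{F(n)}\sB,\ob b$, then for each $c\in A$ there is $d\in B$ such that
$\sA,\ob a,c\sim_n\sB,\ob b,d$ and $\rho(d)\le\|\ob b\|+F(n)$.
\end{Cor}
\begin{proof}
We have $F(n)=sm$ in the notation of Lemma~\ref{lem:ext}. Let $f$ be an $sm$-map from $\ob a$ to $\ob b$ over~$\pi$. We
may assume $\dom\pi=\{0\}\cup\rho[\dom f]$, so that $\pi$ is finite and $\max(\ran\pi)=\|\ob b\|$. Extend $\pi$ to
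$\rho[\tcl_n(c)]$ by Lemma~\ref{lem:iso}, and apply Lemma~\ref{lem:ext} to the restriction of $f$ to $\tcl_m(\ob a)$.
\end{proof}

\begin{Thm}\label{thm:ef}
If $n\ge\max\{2,\Lh(\ob a)+q\}$, then
\[\sA,\ob a\sim_{F^{(q)}(n)}\sB,\ob b\implies\sA,\ob a\equiv_q\sB,\ob b.\]
\end{Thm}
\begin{proof}
By induction on~$q$. On the entries of~$\ob a$, an $n$-map preserves and reflects $=$ and $\in$ by injectivity and (M4).
It preserves and reflects $x<y$ and $\rho(x)=y$ by (M1) and (M2). This settles $q=0$. The induction step is the
back-and-forth property given by Corollary~\ref{cor:step} and the symmetry of the relations~$\sim_n$.
\end{proof}

\begin{Thm}\label{thm:main}
The finitely axiomatized theory $R_k$ is complete. Hence $R_k=\Th(\sH_k^\rho)$ is a finitely axiomatized consistent
decidable theory with a pairing function.
\end{Thm}
\begin{proof}
Let $\sA,\sB\model R_k$. They have no atoms, so by Lemma~\ref{lem:basic}(i) we may assume that they have the same standard
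part. For every $n\ge2$, the empty function is an $n$-map between the empty tuples over the isometry $0\mapsto0$. Thus
$\sA\equiv\sB$ by Theorem~\ref{thm:ef}. A complete finitely axiomatized theory is decidable, and
$\{\{x\},\{x,y\}\}$ is a pairing function.
\end{proof}

The quantifier elimination theorem of~\cite{jer} also extends to the larger language. A formula is \emph{bounded
existential} if it consists of quantifiers $\exists y\in x$ followed by a quantifier-free formula, not necessarily
unnested.

\begin{Thm}
In $R_k$, each formula is equivalent to a Boolean combination of bounded existential formulas.
\end{Thm}
\begin{proof}
By completeness, we may work in $\sH_k^\rho$. Let $\stcl_n(\ob a)$ be the finite structure on $\tcl_n(\ob a)$ with
constants $\ob a$ and the relations $x\in y$, $\rho(x)<\rho(y)$, and $\rho(x)=x$.

We claim that for $n\ge2$, any isomorphism $f\colon\stcl_{2n}(\ob a)\simeq\stcl_{2n}(\ob b)$ restricts to an $n$-map. It
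maps $\tcl_j(\ob a)$ onto $\tcl_j(\ob b)$ for each $j\le2n$, so the equation in (M4) holds on $\tcl_{2n-1}(\ob a)$. This
set includes the whole transitive closure of any $u\in\tcl_n(\ob a)$ of rank less than~$n$, hence $f(u)=u$ by
$\in$-induction. The same applies to~$f^{-1}$. Condition (M2) is clear. Now $\pi(0)=0$ and $\pi(\rho(u))=\rho(f(u))$, for
$u\in\tcl_n(\ob a)$, defines a strictly increasing map, and $\pi$ and $\pi^{-1}$ fix the ranks below~$n$. It is an
$n$-isometry because for $u,v\in\tcl_n(\ob a)$ and $i\le n$, the condition
\[\rho(u)+i\le\rho(v)\iff\text{there are $t_i\in\dots\in t_0=v$ with $\rho(u)\le\rho(t_i)$}\]
can be evaluated inside $\stcl_{2n}(\ob a)$. This proves the claim.

By Theorem~\ref{thm:ef}, for each formula $\fii(\ob x)$ there is thus $n$ such that the truth of $\fii(\ob a)$ depends
only on the isomorphism type of $\stcl_n(\ob a)$. We finish as in \cite[Lemma~2.6]{jer}. There are finitely many such
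types. For each of them, the statement that it embeds in $\stcl_n(\ob x)$ is bounded existential, since all its elements
are reached from the constants by descending $\in$-chains. These statements together determine the type of
$\stcl_n(\ob x)$, as mutually embeddable finite structures are isomorphic.
\end{proof}

Lemma~\ref{lem:ext} works over any isometry given in advance. This lets us put additional structure on the ranks, as well
as on the atoms.

\begin{Def}
Let $L$ be a finite set of new relation symbols. The theory $R_k^-(L)$ extends $R_k^-$ by axioms stating that the
relations from $L$ hold only of atoms and elements of~$\Gamma$. The \emph{base} of a model of $R_k^-(L)$ is the
$(L\cup\{<\})$-structure induced on the union of $\Gamma$ and the set of atoms.
\end{Def}

\begin{Thm}\label{thm:rel}
Models of $R_k^-(L)$ with elementarily equivalent bases are elementarily equivalent.
\end{Thm}
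\begin{proof}
Elementarily equivalent structures have isomorphic ultrapowers~\cite{shelah}, and the base of an ultrapower is the
ultrapower of the base. We may therefore assume that there is an isomorphism $e$ between the bases of the given models
$\sA$ and~$\sB$. It maps $\Gamma^\sA$ onto $\Gamma^\sB$, and atoms onto atoms. By Lemma~\ref{lem:basic}(i), we may further
assume that the $\p{{\in},\rho,{<}}$-reducts have the same standard part, and that $e$ fixes the atoms.

The restriction $\pi$ of $e$ to $\Gamma^\sA$ is an $n$-isometry for all~$n$. An $n$-map over $\pi$ agrees with $e$ on
elements of the base, and its inverse agrees with~$e^{-1}$. Hence it preserves and reflects the relations from~$L$. Since
$\pi$ is total and onto, Lemma~\ref{lem:ext} applies over $\pi$ to every $c\in A$, and over $\pi^{-1}$ to every
$d\in B$. The induction from Theorem~\ref{thm:ef}, with all maps taken over~$\pi$, now gives $\sA\equiv\sB$.
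\end{proof}

\begin{Cor}
Let $\mathbf N$ be an expansion of $\p{\omega,<}$ by finitely many relations. If $\Th(\mathbf N)$ is decidable, then so is
the theory of $\sH_k^\rho$ expanded by the same relations. For instance, $\sH_k^\rho$ with addition of ranks is decidable.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:rel}, this complete theory is axiomatized by $R_k^-(L)$, $(\ax E)$, and the relativization of
$\Th(\mathbf N)$ to~$\Gamma$.
\end{proof}

For an $L$-sentence $\fii$, let $\fii^\at$ be its relativization to the atoms. For an $L$-theory~$T$, let $T^*$ extend
$R_2^-(L)$ by the axioms that there is an atom and that the relations from $L$ hold only of atoms, and by $\fii^\at$ for
each axiom $\fii$ of~$T$. If $T$ is finitely axiomatized, so is~$T^*$.

\begin{Cor}\label{cor:star}
The map $\fii\mapsto\fii^\at$ induces an isomorphism between the Lindenbaum algebras of sentences of $T$ and~$T^*$.
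\end{Cor}
\begin{proof}
Every model of $T$ is the structure of atoms of a model of~$T^*$: take its elements as urelements, and close under forming
sets of size at most~$2$. Thus $T\vdash\fii$ if and only if $T^*\vdash\fii^\at$.

The base of a model of $T^*$ is the disjoint union of its structure of atoms and a model of the complete theory
$\Th(\omega,<)$, and disjoint unions preserve elementary equivalence. By Theorem~\ref{thm:rel}, models of $T^*$ that agree
on all sentences $\fii^\at$ are elementarily equivalent. As these sentences are closed under Boolean connectives,
compactness shows that every sentence is $T^*$-equivalent to one of them.
\end{proof}

\section{Computational complexity}\label{sec:cxt}

Write $2^x_0=x$ and $2^x_{n+1}=2^{2^x_n}$. Ferrante and Rackoff~\cite{fr} proved that for every consistent theory with a
pairing function there is $\varepsilon>0$ such that any decision procedure needs time at least $2^0_{\varepsilon n}$ for
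infinitely many input lengths~$n$ (see also \cite[Theorem~3.1]{jer}). Je\v r\'abek showed that $S_k$ meets this bound up to
the value of~$\varepsilon$. The same is true of~$R_k$. We prove it by the method of~\cite{fr}, which is to restrict
quantifiers to finite ranges.

\begin{Thm}\label{thm:cxt}
Provability in $R_k$ of sentences of length $n$ is decidable in time $2^0_{O(n)}$.
\end{Thm}
\begin{proof}
Rewrite the input as an unnested sentence $\fii$ with $O(n)$ symbols in which all quantifiers are existential and bind
distinct variables. Let $q\ge2$, $q=O(n)$, bound its quantifier depth, and put $t=F^{(q)}(q)$.

Consider a subformula $\exists y\,\psi(\ob x,y)$ in the scope of $l$ quantifiers, which bind~$\ob x$. Suppose that
$\sH_k^\rho\model\psi(\ob a,c)$. Apply Corollary~\ref{cor:step} with $\sA=\sB=\sH_k^\rho$, $\ob b=\ob a$, and
$F^{(q-l-1)}(q)$ in place of~$n$. By Theorem~\ref{thm:ef}, the resulting $d$ satisfies $\psi(\ob a,d)$, and
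$\rho(d)\le\|\ob a\|+t$. By induction on subformulas, the truth value of $\fii$ does not change if each quantifier in the
scope of $l$ others is restricted to sets of rank at most $(l+1)t$.

An element of $H_k$ of rank at most $qt$ can be written as a string of $O(k^{qt+1})$ braces. Atomic formulas can be
evaluated on such strings in polynomial time, after recursively sorting members and deleting repetitions. Exhaustive
search thus evaluates $\fii$ in space $2^{O(qt)}n^{O(1)}$, and in time exponential in this quantity. Finally, fix a
constant $C$ such that $CF(x)\le2^{Cx}$ for all $x\ge2$. Then $CF^{(i)}(q)\le2^{Cq}_i$ by induction on~$i$, hence
$t\le2^{Cq}_q\le2^0_{O(n)}$.
\end{proof}

\section{Elimination of the rank function}\label{sec:elim}

We now show that $\rho$ and $<$ can be hidden inside a pairing function or a membership relation. The idea is to code the
whole structure by one unary predicate, and to perturb the function or relation so that both the predicate and the
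perturbation can be read off the result. All definitions in this section are without parameters.

\begin{Lem}\label{lem:defeq}
Let $L$ and $L'$ be finite languages, and $T$ a finitely axiomatized $L$-theory. Assume that fixed $L$-formulas define in
each $\sA\model T$ an $L'$-structure $J(\sA)$ with domain~$A$, and that fixed $L'$-formulas define $\sA$ in $J(\sA)$. Then
the structures $J(\sA)$ are exactly the models of a finitely axiomatized theory~$T'$, and the two translations induce
mutually inverse isomorphisms of the Lindenbaum algebras of $T$ and~$T'$.
\end{Lem}
\begin{proof}
Let $T'$ say of a structure $\sB$ that the given $L'$-formulas define an $L$-structure $I(\sB)$, that $I(\sB)\model T$, and
that $J(I(\sB))=\sB$. This takes finitely many sentences, and $I$ and $J$ are mutually inverse on the models of $T'$
and~$T$.
\end{proof}

We call such $T$ and $T'$ \emph{definitionally equivalent}. The hypotheses of the lemma are first-order, so for $T=R_k$ it
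suffices to check them in~$\sH_k^\rho$. In that case $T'$ is complete, and it is decidable in time $2^0_{O(n)}$ by
Theorem~\ref{thm:cxt}.

\begin{Lem}\label{lem:code}
Let $\sA$ be an infinite structure in a finite language, and $p\colon A^2\to A$ a definable injection. There is a definable
set $P\sset\ran p$ such that $\sA$ is definable in $\p{A,p,P}$. The formulas involved depend only on the language and on
the definition of~$p$.
\end{Lem}
\begin{proof}
Let $X_1,\dots,X_r$ be the basic relations and the graphs of the basic functions, padded with dummy arguments to a common
arity. Put
\[X(z_0,\dots,z_r,\ob x)\iff\bigvee_{i=1}^r\bigl(z_0=z_i\land X_i(\ob x)\bigr).\]
We recover $X_i$ from $X$ by taking any $\ob z$ in which $z_0$ equals $z_i$ and differs from the other entries. Let $P$ be
the set of codes of tuples from~$X$, where tuples are coded by iterating~$p$.
\end{proof}

In models of $R_k^-$ we will use Wiener's ordered pair
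\[[x,y]=\bigl\{\{\{x\},0\},\{\{y\}\}\bigr\}.\]
It is injective, it always has exactly two members, and its rank is $\max\{\rho(x),\rho(y)\}+3$. We also write
$\{x\}^0=x$ and $\{x\}^{i+1}=\{\{x\}^i\}$.

\begin{Thm}\label{thm:bij}
Every finitely axiomatized extension $T$ of $R_k^-$ in a finite language is definitionally equivalent to a finitely
axiomatized theory whose only nonlogical symbol is a bijective pairing function.

In particular, there is a computable bijection $p\colon\N^2\to\N$ such that $\Th(\N,p)$ is finitely axiomatizable and
decidable.
\end{Thm}
\begin{proof}
We work in an arbitrary $\sA\model T$. Let $D$ be the set of elements not of the form $[x,y]$. We first make room for $D$
by shifting along~$\Gamma$:
\[p_0(x,y)=\begin{cases}
d,&x=\{d\},\ d\in D,\ y=0,\\
[x,\gamma],&x=\{d\},\ d\in D,\ y=\gamma+1,\ \gamma\in\Gamma,\\
[x,y],&\text{otherwise.}
\end{cases}\]
For $x=\{d\}$ with $d\in D$, the function $p_0(x,-)$ maps $\Gamma$ bijectively onto the set consisting of $d$ and all
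$[x,\gamma]$, $\gamma\in\Gamma$. Thus $p_0$ is a bijection $A^2\to A$. Moreover,
\begin{equation}\label{eq:nofix}
p_0(x,y)\ne x,
\end{equation}
as the left-hand side has smaller rank than $x$ in the first clause, and larger rank in the others.

Let $P$ be given by Lemma~\ref{lem:code} for~$p_0$. For $a\in P$, put $u_a=p_0(a,a)$ and $v_a=p_0(u_a,a)$. Since $0$ is not
a singleton, $u_a$ has the form $[a,z]$. In particular it is not a singleton, so $v_a=[u_a,a]$. Hence
$\rho(a)<\rho(u_a)<\rho(v_a)$. By the injectivity of~$p_0$, the elements $u_a$ and $v_b$ for $a,b\in P$ are pairwise
distinct. Let $\sigma$ be the involution that swaps $u_a$ with $v_a$ for each $a\in P$ and fixes everything else. Then
$p=\sigma\circ p_0$ is a definable bijection $A^2\to A$. We claim that
\begin{equation}\label{eq:fix}
p(x,y)=x\iff y\in P\text{ and }x=u_y.
\end{equation}
The left-hand side says $p_0(x,y)=\sigma(x)$. By~\eqref{eq:nofix}, this fails if $\sigma$ fixes~$x$. For $x=v_a$, it reads
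$p_0(v_a,y)=p_0(a,a)$, which fails as $v_a\ne a$. For $x=u_a$, it reads $p_0(u_a,y)=p_0(u_a,a)$, that is, $y=a$.

By~\eqref{eq:fix}, the set $P$ and the map $a\mapsto u_a$ are definable in $\p{A,p}$. So is the map $a\mapsto v_a$, because
$v_a=p(a,a)$ for $a\in P$. We can therefore define $\sigma$, then $p_0=\sigma\circ p$, and then all of~$\sA$. None of the
formulas depends on~$\sA$, so Lemma~\ref{lem:defeq} applies.

For the last statement, take $T=R_k$ and $\sA=\sH_k^\rho$, and transport $p$ to $\N$ along an effective enumeration
of~$H_k$. It is computable since $R_k$ is decidable, and each element of $H_k$ has a defining formula that can be computed
from it.
\end{proof}

\begin{Cor}
For every r.e.\ theory $T$ in a finite language, there is a finitely axiomatized theory of a single bijective pairing
function whose Lindenbaum algebra is recursively isomorphic to that of~$T$.
\end{Cor}
\begin{proof}
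By Peretyat'kin \cite[Theorem~7.1.3]{per} (see also \cite[\S2]{vis}), the Lindenbaum algebra of $T$ is recursively
isomorphic to that of a finitely axiomatized theory~$T_0$, which we may take to be relational. Apply
Theorem~\ref{thm:bij} to~$T_0^*$. The isomorphism in Corollary~\ref{cor:star} is recursive, and its inverse can be computed
by proof search.
\end{proof}

We turn to the language of set theory. An extensional acyclic model of $\vs_k+(\ax B_k)$ satisfies~$S_k$, so by~\cite{jer}
its theory is not finitely axiomatizable. The next two theorems show that this obstruction is sharp. It disappears if
$(\ax B_k)$ is weakened to $(\ax B_{k+1})$, and also if we exclude only the cycles below any given length. In both proofs,
$P_0$ denotes the set given by Lemma~\ref{lem:code} for $\sH_k^\rho$ and Wiener's pair.

\begin{Thm}\label{thm:trans}
There is a transitive set $M$ with $H_k\sset M\sset H_{k+1}$ such that $\p{M,{\in}}\model\vs_k$, and $\Th(M,{\in})$ is
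finitely axiomatizable and decidable.
\end{Thm}
\begin{proof}
For $a\in P_0$ and $j\in\omega$, let $r(a,j)=\{0,[\{a\}^k,j]\}$. These elements of $H_k$ are pairwise distinct. Define a
function $e$ on $H_k$ by
\[e(r(a,0))=\{\{a\}^i:i\le k\},\qquad e(r(a,j+1))=r(a,j),\]
and $e(y)=y$ for all other~$y$. The set $e(r(a,0))$ has $k+1$ members, among which $a$ is the one of least rank. Thus $e$
is injective, and its range consists of $H_k$ and these $(k+1)$-element sets.

Put $x\in'y$ if $x\in e(y)$. This relation is definable in $\sH_k^\rho$, and $\p{H_k,{\in'}}$ satisfies $\vs_k$, $(\ax E)$,
and $(\ax B_{k+1})$. It is well founded: $x\in'y$ implies $\rho(x)<\rho(y)$, because
$\rho(\{a\}^k)<\rho(r(a,j))\le\rho(r(a,j+1))$. Its Mostowski collapse is therefore a transitive model $M$ of $\vs_k$
with $H_k\sset M\sset H_{k+1}$.

Each $r(a,j)$ has two members, neither of them a singleton. Hence $e$ fixes $0$, all singletons, and all sets that have a
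singleton as a member. This covers every set formed in building $[x,y]$ from $x$ and~$y$. Consequently, the usual
definitions of $\{x\}$ and $[x,y]$ define the same functions when $\in$ is replaced by~$\in'$. Furthermore, $a\in P_0$ if
and only if there is $y$ whose $\in'$-members are exactly $\{a\}^0,\dots,\{a\}^k$. Thus $\p{H_k,{\in'}}$ defines Wiener's
pair and~$P_0$, hence all of $\sH_k^\rho$. We conclude by Lemma~\ref{lem:defeq}.
\end{proof}

Our last construction uses the permutation method of Bernays~\cite{bernays} and Rieger~\cite{rieger}.

\begin{Thm}\label{thm:fragments}
Let $\fii$ be a sentence of the language $\p{\in}$ that is true in~$\sH_k$.
\begin{enumerate}
\item[(i)] The theory $\vs_k+(\ax E)+(\ax B_k)+\fii$ has a finitely axiomatized complete consistent extension in the
language~$\p{\in}$.
\item[(ii)] The theory axiomatized by $\fii$ is undecidable.
\end{enumerate}
\end{Thm}
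\begin{proof}
Since $S_k=\Th(\sH_k)$ by \cite[Theorem~2.11]{jer}, there is $n\ge2$ such that $\fii$ follows from $\vs_k$, $(\ax E)$,
$(\ax B_k)$, and the axioms $(\ax C_i)$ for $i<n$.

Let $P\sset H_k$ be any set of Wiener pairs, definable or not. In particular, $P$ contains no singletons. For $a\in P$,
put $u_a=\{a\}$ and $v_a=\{a,\{a\}^n\}$. These elements are pairwise distinct. Let $\sigma$ swap $u_a$ with $v_a$ for each
$a\in P$ and fix everything else, and put
\[x\in'y\iff x\in\sigma(y).\]
As $\sigma$ is a permutation of~$H_k$, the structure $\p{H_k,{\in'}}$ satisfies $\vs_k$, $(\ax E)$, and $(\ax B_k)$.

Let us determine its cycles. For $a\in P$ and $i\ge2$, the set $\{a\}^i$ is a singleton of a singleton, so it is fixed
by~$\sigma$, and its only $\in'$-member is $\{a\}^{i-1}$. Thus we have a cycle
\begin{equation}\label{eq:cycle}
u_a=\{a\}^1\in'\{a\}^2\in'\dots\in'\{a\}^n\in'u_a
\end{equation}
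of length~$n$. Whenever $x\in'y$, we have $\rho(x)<\rho(y)$, unless $x=\{a\}^n$ and $y=u_a$ for some $a\in P$. Any simple
cycle must use such an exceptional edge, and following it backwards from there, we see that it is~\eqref{eq:cycle}. Hence
there is no closed walk of positive length less than~$n$, and $\p{H_k,{\in'}}\model\fii$.

The set $Z$ of elements lying on a cycle of length $n$ is definable from~$\in'$. It consists of singletons, so it is
disjoint from~$P$. The pairs $x\in'y$ with $y\in Z$ and $x\notin Z$ are therefore exactly those with $x\in P$ and $y=u_x$.
Also, $v_a$ is the unique element whose only $\in'$-member is~$a$. It follows that $P$ and $\sigma$ are definable
from~$\in'$. So is~$\in$, as $x\in y$ if and only if $x\in'\sigma(y)$.

(i): Take $P=P_0$. Then $\sH_k^\rho$ and $\p{H_k,{\in'}}$ are definable in each other, and Lemma~\ref{lem:defeq} applies.

(ii): Expand $\sH_k$ by a copy of $\p{\N,+,\cdot}$ with domain~$H_k$, and let $P$ be given by Lemma~\ref{lem:code} for this
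expansion and Wiener's pair. Then $\p{H_k,{\in'}}$ is a model of $\fii$ that defines a model of Robinson's arithmetic~$Q$.
Thus $\fii$ has a consistent finite extension that interprets~$Q$. This extension is undecidable, and finite extensions of
decidable theories are decidable~\cite{tmr}.
\end{proof}

\section{Conclusion}

A rank function allows us to replace the acyclicity schema of $S_k$ by finitely many axioms. The resulting theory is still
complete, it has the same kind of quantifier elimination, and its complexity is still a tower of linear height. Visser's
problem thus has a positive answer, even for complete theories in the language of one bijective pairing function, or of
membership alone.

One property of $S_k$ is lost. All our finitely axiomatized complete theories define an infinite linear order, so they are
unstable. We do not know whether a finitely axiomatized complete theory with a pairing function can be stable.

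\end{document}
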